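\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\spn}{span}

\title{The Multiplicative Quasi-Instrumental Variable Model\\ without a Stable Direct Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiplicative quasi-instrumental variable (MQIV) model of Liu, Park, Richardson and Tchetgen Tchetgen (2026) identifies the average treatment effect on the treated (ATT) with an instrument that affects the outcome directly. It requires that neither the treatment nor the hidden confounder modify this direct effect. We show that both requirements can be removed, and determine what is needed in their place. First, for an arbitrary constraint on the latent means of the treatment-free outcome, we give a necessary and sufficient condition for identification. This contains the MQIV theorem and shows that it extends to a link function exactly when the link is affine or logarithmic. Second, we let each level of the instrument change the location and scale of the treatment-free outcome by unknown amounts, and leave the outcome under treatment unrestricted. The ATT and the whole counterfactual distribution are then identified if and only if the instrument induces at least four distinct treatment probabilities. If any nonlinear term is added to the location--scale family, no number of levels suffices. For location effects we obtain a closed-form estimator and show that its uniform rate, $N^{-1/6}$, is optimal.
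\end{abstract}

\section{Introduction}

An instrumental variable (IV) identifies a causal effect only when the outcome model or the treatment model is restricted further. One such restriction lets the instrument and the hidden confounder act multiplicatively on the probability of treatment. Hern\'an and Robins (2006) showed that the Wald ratio then identifies the ATT. Liu et al.\ (2025) identified the ATT without conditions on the outcome under treatment, Lee et al.\ (2025) treated nonlinear functionals, and Chen, Zhang and Cui (2025) allowed non-binary instruments. All of these results exclude a direct effect of the instrument on the treatment-free outcome.

Liu et al.\ (2026) admitted such an effect. In their MQIV model the instrument is independent of the confounder among the treated, so the treated arm reveals the direct effect. A \emph{stable direct effect} assumption carries this value over to the untreated arm, and a modified Wald ratio follows. The assumption fails if the instrument changes how well the treatment works, or if its direct effect varies with the confounder. Those authors also ask whether their result has analogues for count, binary and survival outcomes under suitable link functions.

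Other approaches to invalid instruments use heteroscedasticity (Lewbel, 2012), a second imperfect instrument (Bruneel-Zupanc and Beyhum, 2024), or a known functional form for the direct effect (Gao and Wang, 2023; Pan et al., 2024; Chen and Cui, 2026). Chen and Cui (2026) also identify the ATT under a multiplicative model when a subset of several instruments is valid.

In this paper we keep the multiplicative treatment model and a single quasi-instrument (QIV), which may have several levels. Theorem~\ref{th:mean} characterizes the mean restrictions that identify the ATT. It includes the theorem of Liu et al.\ (2026) and answers their question for link models of the mean. Theorem~\ref{th:four}, the main result, removes both parts of the stable direct effect assumption without any functional form in the instrument. It shows that four levels suffice for location--scale direct effects, that three do not, and that no larger linear class of transformations can be allowed. Section~\ref{sec:est} treats estimation. All proofs are in the Appendix.

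\section{Framework and Identification}

\subsection{Causal Structure and Notation}

We observe $N$ independent copies of $O=(Y,A,Z,X)$. Here $Y$ is a real outcome, $A\in\{0,1\}$ is the treatment, $Z\in\{0,\dots,K-1\}$ is the QIV, and $X$ collects the covariates. The hidden confounder $U$ is arbitrary. The potential outcomes $Y^{a,z}$ are integrable, and $Y=Y^{A,Z}$. All arguments take place within a stratum of $X$, which we suppress. Thus every constant and function below may depend freely on $X$. Let
\begin{align*}
\pi_z&=\Pr(Z=z)>0, & p_z&=\Pr(A=1\mid Z=z), & \rho&=\Pr(A=1),\\
\lambda_z&=p_z/(1-p_z), & e_{az}&=E(Y\mid A=a,Z=z), & \be_a&=(e_{az})_z .
\end{align*}
Write $\Lambda=\operatorname{diag}(\lambda_z)$, and let $K^*$ be the number of distinct values among the $p_z$. Let $Q_z$ be the law of $Y$ given $A=0,Z=z$. The image of a measure $P$ under a map $g$ is written $gP$. Our targets are
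\[
\psi_z=E(Y^{1,z}-Y^{0,z}\mid A=1,Z=z),\qquad \psi=\rho^{-1}\sum_z\pi_zp_z\psi_z .
\]
The parameter $\psi$ is the conditional ATT. Its average over the law of $X$ given $A=1$ is the marginal ATT.

\begin{assumption}[Independence]\label{as:ind} $Z\indep U$.\end{assumption}
\begin{assumption}[Latent Exchangeability]\label{as:ex} For each $z$, the law of $Y^{0,z}$ given $(A,Z=z,U)$ equals its law given $U$.\end{assumption}
\begin{assumption}[Multiplicative Treatment Model]\label{as:mult} $\Pr(A=1\mid Z,U)=\exp\{\alpha_1(Z)+\alpha_2(U)\}\in(0,1)$ almost surely, for unknown functions $\alpha_1,\alpha_2$.\end{assumption}

The MQIV model implies all three assumptions. Throughout, $(\pi_z,p_z)_z$ is fixed and arbitrary. A parameter is \emph{identified} in a model if any two laws in the model with the same observed distribution give it the same value. A negative result therefore asserts that some pair of laws violates this property.

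\subsection{The QIV and Direct-Effect Mechanisms}

The treatment model enters through the following lemma. Its statement about the treated is the independence property used by Liu et al.\ (2026).

\begin{lemma}\label{lem:line}
Under Assumptions \ref{as:ind} and \ref{as:mult}, $\Pr(A=1\mid Z=z,U)=p_zh(U)$ for a function $h$ with $Eh(U)=1$. Let $H_\lambda$ be the signed measure with density $1+\lambda(1-h)$ relative to the law of $U$. Then
\[
U\mid A=0,Z=z\ \sim\ H_{\lambda_z},\qquad U\mid A=1,Z=z\ \sim\ H_{-1},
\]
and the densities of these laws are positive and bounded.
\end{lemma}

The confounder distributions of the untreated thus lie on a line indexed by the odds of treatment. The treated lie on the same line, at $\lambda=-1$. Identification amounts to separating movement along this line from the direct effect of $Z$. We consider two kinds of restriction on that effect.

\medskip\noindent\textit{Mean restrictions.} Put $m(U)=\{E(Y^{0,z}\mid U)\}_z\in\R^K$.

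\begin{assumption}[Mean Restriction]\label{as:mean}
$m(U)\in\mc C$ almost surely. The set $\mc C\subseteq\R^K$ is known, or is a known function of $(\pi_z,p_z)_z$ and of the laws of $Y$ given $A=1,Z=z$.
\end{assumption}

\noindent\textit{Transformation models.} Let $\mc A$ be the space of affine functions on $\R$. Let $\mc V\supseteq\mc A$ be a linear space of continuously differentiable functions on $\R$.

\begin{assumption}[Direct Effect in $\mc V$]\label{as:V}
There are a real random variable $W$ and unknown functions $T_z\in\mc V$, strictly increasing on an interval that contains $W$ almost surely, such that $Y^{0,z}$ and $T_z(W)$ have the same law given $U$.
\end{assumption}

The case $\mc V=\mc A$ is the \emph{location--scale model}, in which $T_z(w)=\beta_z+\sigma_zw$ with $\sigma_z>0$. The joint law of $(W,U)$ is unrestricted. The mean direct effect of level $z$ against level $0$ on the treatment-free outcome is
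\[
\beta_z-\beta_0+(\sigma_z-\sigma_0)E(W\mid U),
\]
which may vary with $U$. No relation is imposed between different levels of $Z$. The outcomes $Y^{1,z}$ are arbitrary and need not be unconfounded given $U$.

\subsection{Comparison with Related IV Models}

\noindent\textbf{The multiplicative IV model.} The exclusion restriction of Liu et al.\ (2025) gives Assumption~\ref{as:mean} with $\mc C=\spn(\one)$, where $\one$ is the vector of ones. It also gives Assumption~\ref{as:V} with all $T_z$ equal.

\medskip\noindent\textbf{The MQIV model.} Liu et al.\ (2026) take $K=2$. Under their independence conditions, the stable direct effect assumption reads
\begin{equation}\label{eq:sde}
E(Y^{a,z}\mid U)=\eta_a(U)+\beta_z,\qquad a=0,1.
\end{equation}
By Lemma~\ref{lem:line}, $e_{1z}-\beta_z$ is then constant in $z$. Hence Assumption~\ref{as:mean} holds with $\mc C=\be_1+\spn(\one)$.

The location--scale model and \eqref{eq:sde} are not nested, since the former restricts distributions. Some such change is unavoidable. If the case $a=1$ is simply deleted from \eqref{eq:sde}, then every observed law is reproduced with a constant $U$, giving $\psi_z=e_{1z}-e_{0z}$. Confounding could then never be detected, whatever the value of $K$.

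\medskip\noindent\textbf{Functional-form and mixture methods.} The rank condition in Theorem~\ref{th:mean} follows the idea of identification by nonlinearity of the propensity score (Gao and Wang, 2023; Pan et al., 2024; Chen and Cui, 2026). Lemma~\ref{lem:line} describes a two-component mixture with varying weights, as in Henry, Kitamura and Salani\'e (2014), but there the components do not move with the instrument. Kitamura and Laage (2018) study nonparametric mixtures of regressions. Characteristic-function arguments for location mixtures were given by Bordes, Mottelet and Vandekerkhove (2006) and Hunter, Wang and Hettmansperger (2007) under a symmetry assumption. We use the same tool without symmetry.

\subsection{The Identification Results}

We begin with mean restrictions. Fix the outcome laws among the treated, and hence $\mc C$. Let $\mc L=\spn\{c-c':c,c'\in\mc C\}$.

\begin{theorem}\label{th:mean}
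Suppose that Assumptions \ref{as:ind}--\ref{as:mean} hold, and fix $c\in\mc C$. The equation
\begin{equation}\label{eq:lin}
\be_0-c=\xi+\Lambda d
\end{equation}
has a solution $(\xi,d)\in\mc L\times\mc L$.

\textbf{(1)} The ATT $\psi$ is identified if and only if $\sum_z\pi_zv_z=0$ for every $v\in\mc L\cap\Lambda\mc L$. In that case every solution of \eqref{eq:lin} gives
\begin{equation}\label{eq:att}
\psi=\rho^{-1}\sum_z\pi_z\{p_z(e_{1z}-e_{0z})+\lambda_zd_z\}.
\end{equation}

\textbf{(2)} The vector $(\psi_z)_z$ is identified if and only if $\mc L\cap\Lambda\mc L=\{0\}$. In that case the solution is unique, and $\psi_z=e_{1z}-e_{0z}+(1+\lambda_z)d_z$.
\end{theorem}

Identification therefore depends on $\mc C$ only through its affine hull. To recover the MQIV theorem, take $K=2$, $p_0\neq p_1$, $c=\be_1$ and $\mc L=\spn(\one)$. Treating $\xi$ and $d$ as scalars, we have $\Delta_z:=e_{1z}-e_{0z}=-\xi-\lambda_zd$. Hence
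\[
\psi=d-\xi=\frac{(1-p_0)\Delta_0-(1-p_1)\Delta_1}{p_1-p_0}
=\frac{E(Y\mid Z=1)-E(Y\mid Z=0)-(e_{11}-e_{10})}{p_1-p_0},
\]
which is the modified Wald ratio. The next result generalizes \eqref{eq:sde} in two ways.

\begin{corollary}\label{cor}
Suppose that Assumptions \ref{as:ind}--\ref{as:mult} hold, that Assumption~\ref{as:ex} also holds for $Y^{1,z}$, and that $K^*\ge2$. Below, $\eta_a$, $b_a$ and $\beta_z$ are unknown.

\textbf{(1)} Let $E(Y^{a,z}\mid U)=\mu\{\eta_a(U)+\beta_z\}$, where the inverse link $\mu:\R\to\R$ is known, continuous and strictly increasing. Then $\psi$ is identified if and only if $\mu(x)=c_0+c_1x$ or $\mu(x)=c_0+c_1e^{c_2x}$ for constants $c_0,c_1,c_2$.

\textbf{(2)} Let $E(Y^{a,z}\mid U)=\eta_a(U)+\beta_zb_a(U)$. If the observable vectors $\one,\be_1,\Lambda\one,\Lambda\be_1$ are linearly independent, then every $\psi_z$ is identified.
\end{corollary}

By part (1), a binary QIV suffices for log-linear count models. Applied to $\mathbb I(Y>t)$, the log link also covers a direct effect that adds a common function of time to the hazard of an uncensored survival time. The logit, probit and complementary log--log links fail for every $K$. Part (2) lets the size and sign of the direct effect depend arbitrarily on the treatment and the confounder. Model \eqref{eq:sde} is the case $b_0=b_1=1$.

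In both parts, the treated arm tells us how the direct effect depends on $z$. Our main result needs no such information.

\begin{theorem}\label{th:four}
Under Assumptions \ref{as:ind}--\ref{as:mult} and \ref{as:V}, the ATT is identified if and only if
\[
\mc V=\mc A\quad\text{and}\quad K^*\ge4 .
\]
More precisely:

\textbf{(1)} Let $\mc V=\mc A$ and $K^*\ge4$. There are increasing affine maps $\tilde T_z$ and finite signed measures $R_0,R_1$ such that the laws $\tilde T_z^{-1}Q_z$ have a common support and
\begin{equation}\label{eq:align}
\tilde T_z^{-1}Q_z=R_0+\lambda_zR_1\qquad\text{for all }z .
\end{equation}
For every such choice, the law of $Y^{0,z}$ given $A=1,Z=z$ is $\tilde T_z(R_0-R_1)$. If the $Q_z$ have bounded support, the same conclusions hold for $K^*\ge2$.

\textbf{(2)} If $K^*\le3$, there are two laws with pure location direct effects, the same observed distribution, and nonzero ATTs of opposite signs.

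\textbf{(3)} If $\mc V\ne\mc A$, the ATT is not identified for any $K^*$.
\end{theorem}

Part (1) says to recenter and rescale the untreated outcome at each level until the resulting laws lie on a line, and then to extend that line to $\lambda=-1$. With four levels there are no exceptional distributions, and no density, tail or completeness condition is used. The only relevance condition, $K^*\ge4$, is observable.

Since the whole counterfactual law is identified, so are quantile effects on the treated. For the same reason the model may be imposed on any known increasing transformation of $Y$. On the log scale it includes accelerated failure time direct effects. Part (3) shows that even quadratic transformations are too many.

The proof of part (1) compares two solutions of \eqref{eq:align} through the affine maps that carry one to the other. If the graphs of two of these maps cross, all the graphs must pass through the crossing point. The maps are therefore parallel or concurrent, and after a logarithmic change of variable in the second case they differ by translations. A determinant identity then rules out four distinct translations.

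\section{A Closed-Form Estimator}\label{sec:est}

\subsection{Identification from Third Moments}

When the mean direct effect on the treatment-free outcome does not depend on $U$, three moments are enough.

\begin{assumption}[Location Effect up to Third Moments]\label{as:mom}
For each $z$, $E|Y^{0,z}|^3<\infty$. The mean and the variance of $Y^{0,z}$ given $U$ differ from those of $Y^{0,0}$ by unknown constants. The third central moments of $Y^{0,z}$ and $Y^{0,0}$ given $U$ are equal.
\end{assumption}

Given finite third moments, this holds in the location model $\sigma_z\equiv1$. It continues to hold when independent symmetric noise, with a law depending on $z$, is added to $Y^{0,z}$. Again $Y^{1,z}$ is unrestricted.

\begin{theorem}\label{th:cube}
Suppose that Assumptions \ref{as:ind}--\ref{as:mult} and \ref{as:mom} hold and that $p_0,\dots,p_3$ are distinct. Let $\kappa_z$ be the third central moment of $Q_z$. Then \eqref{eq:att} holds with every $d_z$ equal to the real cube root of
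\[
\theta=\frac12\sum_{z=0}^3\frac{\kappa_z}{\prod_{z'\in\{0,\dots,3\}\setminus\{z\}}(\lambda_z-\lambda_{z'})}.
\]
\end{theorem}

\subsection{Asymptotic Theory}

Consider a sample of size $N$ from one stratum of $X$. Let $\hat\psi$ be obtained from Theorem~\ref{th:cube} by substituting sample proportions and moments, with $\hat\psi=0$ if a denominator vanishes. Fix $(\pi_z,p_z)_z$ as in that theorem, and a constant $B$ larger than the sixth moment of the standard logistic law. Let $\mc P$ be the class of laws that have these probabilities, satisfy the assumptions of Theorem~\ref{th:cube}, and have $EY^6\le B$.

\begin{theorem}\label{th:rate}
\textbf{(1)} Uniformly over $\mc P$, $\hat\psi-\psi=O_P(N^{-1/6})$. At every law in $\mc P$ with $\theta\neq0$, $\sqrt N(\hat\psi-\psi)$ converges to a centered normal law.

\textbf{(2)} There is a constant $c>0$ such that every sequence of estimators $\tilde\psi$ satisfies
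\[
\liminf_{N\to\infty}\ \sup_{\mc P}\ \Pr\bigl(|\tilde\psi-\psi|\ge cN^{-1/6}\bigr)\ge\tfrac14 .
\]
This holds already in the pure location submodel, and for every $K\ge4$.
\end{theorem}

The estimator thus has the parametric rate whenever the mean treatment-free outcome is confounded. Near zero confounding, the sign of the selection bias is hard to learn. The exponent $1/6$ also arises for nearly degenerate two-component mixtures (Heinrich and Kahn, 2018).

\section{Discussion}

Under multiplicative selection, identification of the ATT does not require a stable direct effect. A QIV with four distinct treatment probabilities may change the location and scale of the treatment-free outcome and may act in any way on the outcome under treatment. Neither the number of levels nor the linear class of transformations can be improved.

Several limitations remain. The location--scale model is meant for continuous outcomes, because for a nondegenerate binary outcome it forces all $T_z$ to coincide. Nearly tied treatment probabilities make the weights in $\theta$ large. The upper bound in Theorem~\ref{th:rate} covers Assumption~\ref{as:mom} only. We have not determined the optimal rate when the scales are also unknown, developed efficient estimators for continuous covariates, or studied finite-sample performance.

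\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bordes, L., Mottelet, S., and Vandekerkhove, P. (2006). Semiparametric estimation of a two-component mixture model. \emph{Annals of Statistics}, 34, 1204--1232.

Bruneel-Zupanc, C., and Beyhum, J. (2024). Identification with possibly invalid IVs. arXiv:2401.03990.

Chen, S., and Cui, Y. (2026). Estimating average treatment effects with projected instrumental variables. arXiv:2611.00705.

Chen, S., Zhang, P., and Cui, Y. (2025). Identification and debiased learning of causal effects with general instrumental variables. arXiv:2510.20404.

Gao, W. Y., and Wang, R. (2023). IV regressions without exclusion restrictions. arXiv:2304.00626.

Heinrich, P., and Kahn, J. (2018). Strong identifiability and optimal minimax rates for finite mixture estimation. \emph{Annals of Statistics}, 46, 2844--2870.

Henry, M., Kitamura, Y., and Salani\'e, B. (2014). Partial identification of finite mixtures in econometric models. \emph{Quantitative Economics}, 5, 123--144.

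Hern\'an, M. A., and Robins, J. M. (2006). Instruments for causal inference: An epidemiologist's dream? \emph{Epidemiology}, 17, 360--372.

Hunter, D. R., Wang, S., and Hettmansperger, T. P. (2007). Inference for mixtures of symmetric distributions. \emph{Annals of Statistics}, 35, 224--251.

Kitamura, Y., and Laage, L. (2018). Nonparametric analysis of finite mixtures. arXiv:1811.02727.

Lee, Y., et al.\ (2025). Inference on nonlinear counterfactual functionals under a multiplicative IV model. arXiv:2507.15612.

Lewbel, A. (2012). Using heteroscedasticity to identify and estimate mismeasured and endogenous regressor models. \emph{Journal of Business \& Economic Statistics}, 30, 67--80.

Liu, J., Park, C., Lee, Y., Zhang, Y., Yu, M., Robins, J. M., and Tchetgen Tchetgen, E. J. (2025). The multiplicative instrumental variable model. arXiv:2507.09302.

Liu, J., Park, C., Richardson, D., and Tchetgen Tchetgen, E. J. (2026). The multiplicative quasi-instrumental variable model. arXiv:2605.03911.

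Pan, Z., et al.\ (2024). Marginal treatment effects in the absence of instrumental variables. arXiv:2401.17595.

Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\par}

\appendix
\section{Proofs of the Identification Results}

Every counterexample below specifies a law for $U$, a function $h$ with $Eh(U)=1$ and $0<p_zh<1$, and laws for $Y^{a,z}$ given $U$. We draw $Z$ independently with probabilities $\pi_z$, and draw $A$ with success probability $p_Zh(U)$ using an independent error. Assumptions \ref{as:ind}--\ref{as:mult} then hold, as do the stronger independence conditions of Liu et al.\ (2026).

\subsection{Proof of Lemma \ref{lem:line}}

Put $h=e^{\alpha_2}/Ee^{\alpha_2(U)}$. Since $Z\indep U$, averaging Assumption~\ref{as:mult} over $U$ gives $\Pr(A=1\mid Z=z,U)=p_zh(U)$. By Bayes' rule, the density of $U$ given $A=1,Z=z$ is $h$. Its density given $A=0,Z=z$ is
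\[
\frac{1-p_zh}{1-p_z}=1+\lambda_z(1-h).
\]
Both are positive and bounded because $0<p_zh<1$. \qed

\subsection{Proof of Theorem \ref{th:mean}}

\emph{Sufficiency.} Put $\xi=Em(U)-c$ and $d=E[\{1-h(U)\}m(U)]$. Both vectors lie in $\mc L$, because $m(U)-c\in\mc L$ and $E\{1-h(U)\}=0$. Lemma~\ref{lem:line} and Assumption~\ref{as:ex} give
\[
e_{0z}=c_z+\xi_z+\lambda_zd_z,\qquad E(Y^{0,z}\mid A=1,Z=z)=c_z+\xi_z-d_z .
\]
Thus $(\xi,d)$ solves \eqref{eq:lin}, and
\begin{equation}\label{eq:bias}
\psi_z=e_{1z}-e_{0z}+(1+\lambda_z)d_z .
\end{equation}
Since $p_z(1+\lambda_z)=\lambda_z$, formula \eqref{eq:att} follows. For this $d$, both formulas use only Assumptions \ref{as:ind}--\ref{as:mult}. If $(\xi',d')$ is another solution of \eqref{eq:lin}, then $\Lambda(d-d')=\xi'-\xi\in\mc L\cap\Lambda\mc L$. This proves sufficiency in both parts.

\emph{Necessity.} Let $v=\Lambda d^0$ with $v,d^0\in\mc L$. Choose finitely many points of $\mc C$ that have the same affine hull as $\mc C$, and let $\bar c$ be their average. For every sufficiently small $x\in\mc L$, the point $\bar c+x$ is a convex combination of the chosen points.

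Let $J=\pm1$ with equal probabilities. Put $h=1+\varepsilon J$, with $\varepsilon>0$ small enough that $0<p_zh<1$. For small $t$, let $M$ take values among the chosen points and satisfy
\[
E(M\mid J)=\bar c-tv-Jtd^0/\varepsilon .
\]
Set $U=(J,M)$. Fix numbers $y_-<y_+$ that bracket all coordinates of the chosen points. Let $Y^{0,z}\in\{y_-,y_+\}$ have mean $M_z$ given $U$. Let $Y^{1,z}$ be independent of everything else, with the prescribed law among the treated.

Then $m(U)=M\in\mc C$, $Em(U)=\bar c-tv$ and $d=td^0$. Hence $\be_0=\bar c-tv+t\Lambda d^0=\bar c$. A law on $\{y_-,y_+\}$ is determined by its mean, so the observed distribution does not depend on $t$. By \eqref{eq:bias}, $\psi_z$ has slope $(1+\lambda_z)d^0_z$ in $t$, and $\psi$ has slope $\rho^{-1}\sum_z\pi_zv_z$. This proves necessity in both parts. \qed

\subsection{Proof of Corollary \ref{cor}}

By Lemma~\ref{lem:line}, $e_{1z}=E\{h(U)E(Y^{1,z}\mid U)\}$.

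\emph{Part (1), sufficiency.} If $\mu$ is affine, then $m(U)\in\be_1+\spn(\one)$. Suppose that $\mu(x)=c_0+c_1e^{c_2x}$. Then $m(U)-c_0\one$ and $\be_1-c_0\one$ are nonzero multiples of $(e^{c_2\beta_z})_z$, so $m(U)\in c_0\one+\spn(\be_1-c_0\one)$. In both cases $\mc L$ is spanned by one vector with no zero coordinate. Since $K^*\ge2$, this is not an eigenvector of $\Lambda$. Hence $\mc L\cap\Lambda\mc L=\{0\}$.

\emph{Part (1), necessity.} Define $S_\beta(y)=\mu\{\mu^{-1}(y)+\beta\}$ on the range of $\mu$. Suppose first that every $S_\beta$ is affine, say $S_\beta(y)=r(\beta)+s(\beta)y$. The functions $r,s$ are continuous and $s>0$. From $S_{\beta+\beta'}=S_\beta\circ S_{\beta'}$ we obtain $s(\beta)=e^{c_2\beta}$ and
\[
r(\beta+\beta')=r(\beta)+s(\beta)r(\beta').
\]
If $c_2=0$, then $r$ is linear. Otherwise, exchanging $\beta$ and $\beta'$ gives $r=c_0(1-s)$ for a constant $c_0$. As $\mu(\beta)=S_\beta\{\mu(0)\}$, the function $\mu$ has one of the two stated forms.

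For any other $\mu$, choose $\beta$ with $S_\beta$ not affine. Consider the submodel with $\eta_1=0$, $\beta_1=\beta$, and $\beta_z=0$ for $z\ne1$. It has $\mc C=\{(\mu(x+\beta_z))_z:x\in\R\}$. The graph of $S_\beta$ is not contained in a line, so $\mc L=\spn(\one,v)$, where $v$ is the indicator vector of level $1$. Then $v\in\mc L\cap\Lambda\mc L$ and $\sum_z\pi_zv_z=\pi_1>0$. The laws constructed for Theorem~\ref{th:mean}, with $EY^{1,z}=\mu(\beta_z)$, belong to the link model and have different ATTs. If $\mu$ has range $(0,1)$, the outcome can be taken to be binary.

\emph{Part (2).} We have $e_{1z}=E(h\eta_1)+\beta_zE(hb_1)$. Since $\be_1$ is not constant, $E(hb_1)\neq0$. Thus $(\beta_z)_z$, and with it $m(U)$, lies in $\mc L=\spn(\one,\be_1)$. The stated linear independence gives $\mc L\cap\Lambda\mc L=\{0\}$. \qed

\subsection{Proof of Theorem \ref{th:four}(1)}

A \emph{line of measures} is a family $P_\lambda=P+\lambda D$, $\lambda\in\R$, where $P$ and $D$ are finite signed measures on $\R$. We allow $D=0$. Restrictions and images of lines are lines. Two lines that agree at two values of $\lambda$ agree everywhere.

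\begin{lemma}\label{lem:shift}
Let $\ell_1,\dots,\ell_4$ be distinct, and let $M_\lambda,\tilde M_\lambda$ be lines with each $M_{\ell_j}$ of nonzero total mass. If $\tilde M_{\ell_j}$ is the translate of $M_{\ell_j}$ by $b_j$ for each $j$, then two of the $b_j$ are equal.
\end{lemma}

\begin{proof}
Write the Fourier transforms of the two lines as $\varphi+\lambda\chi$ and $\tilde\varphi+\lambda\tilde\chi$. Then
\[
\tilde\varphi(\omega)+\ell_j\tilde\chi(\omega)-e^{ib_j\omega}\varphi(\omega)-\ell_je^{ib_j\omega}\chi(\omega)=0,\qquad j=1,\dots,4 .
\]
By continuity, $(\varphi(\omega),\chi(\omega))\ne(0,0)$ for $\omega$ near $0$. For these $\omega$, the matrix with rows $(1,\ell_j,e^{ib_j\omega},\ell_je^{ib_j\omega})$ is singular. Expanding its determinant along the last two columns gives
\[
\sum_{j<k}\pm(\ell_k-\ell_j)(\ell_{k'}-\ell_{j'})\,e^{i(b_j+b_k)\omega}=0,
\]
where $\{j',k'\}$ is the complement of $\{j,k\}$. If the $b_j$ are distinct, the largest frequency $b_j+b_k$ occurs exactly once, and its coefficient is nonzero. This is impossible, since exponentials with distinct frequencies are linearly independent on every interval.
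\end{proof}

\begin{lemma}\label{lem:rigid}
Let $P_\lambda,\tilde P_\lambda$ be lines. Suppose that the $P_{\lambda_z}$ are probability measures with a common support $S$ containing at least two points, and that the $\tilde P_{\lambda_z}$ have a common support $\tilde S$. Suppose that $\tilde P_{\lambda_z}=g_zP_{\lambda_z}$ for increasing affine maps $g_z$. If $K^*\ge4$, or if $K^*\ge2$ and $S$ is bounded, then all $g_z$ equal one map $g$, and $\tilde P_\lambda=gP_\lambda$ for every $\lambda$.
\end{lemma}

\begin{proof}
Note that $g_zS=\tilde S$ for all $z$.

\emph{Step 1: two equal maps suffice.} Suppose that two levels with different odds have the same map $g$. Then $\tilde P_\lambda=gP_\lambda$ for every $\lambda$. For each $z$, the increasing affine map $g^{-1}\circ g_z$ therefore preserves $P_{\lambda_z}$, and so fixes all its quantiles. There are at least two distinct quantiles, so $g_z=g$.

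If $S$ is bounded, every $g_z$ sends $\min S$ to $\min\tilde S$ and $\max S$ to $\max\tilde S$, and we are done. Otherwise, choose four levels with distinct odds. Denote their odds by $\ell_1,\dots,\ell_4$ and their maps by $g_1,\dots,g_4$. We assume that these maps are distinct and derive a contradiction.

\emph{Step 2: equal slopes.} Suppose that $g_j(y)=b_j+\sigma y$ for all $j$. Then the $b_j$ are distinct. This contradicts Lemma~\ref{lem:shift}, applied to the image of $P_\lambda$ under $y\mapsto\sigma y$ and to $\tilde P_\lambda$.

\emph{Step 3: unequal slopes force a common point.} Suppose, after relabeling, that $g_1$ and $g_2$ have slopes $\sigma_1\ne\sigma_2$. Their graphs cross. By moving the origins of the domain and of the range, we may assume that $g_1(0)=g_2(0)=0$. Then $\sigma_1S=\sigma_2S$, so $S$ is invariant under multiplication by every integer power of $\sigma_1/\sigma_2$. Hence the closed set $S$ contains $0$, and it accumulates at $0$ from each side on which it has a point.

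We claim that $g_j(0)=0$ for all $j$. If $S\subseteq[0,\infty)$, then $\min S=0$ and $\min\tilde S=g_1(0)=0$. The claim follows from $g_jS=\tilde S$. The case $S\subseteq(-\infty,0]$ is symmetric. In the remaining case, $S$ accumulates at $0$ from both sides. The identity
\[
\tilde P_\lambda(-\infty,0]=P_\lambda(-\infty,0]
\]
holds at $\ell_1$ and $\ell_2$, and therefore for every $\lambda$. At $\ell_j$ it reads $P_{\ell_j}(-\infty,g_j^{-1}(0)]=P_{\ell_j}(-\infty,0]$. The open interval between $0$ and $g_j^{-1}(0)$ is thus $P_{\ell_j}$-null and does not meet $S$. It must be empty, which proves the claim.

\emph{Step 4: reduction to translations.} Now $g_j(y)=\sigma_jy$ with distinct $\sigma_j>0$. One of the half-lines $(0,\infty)$ and $(-\infty,0)$ meets $S$, and so has positive mass under every $P_{\ell_j}$. Restrict both lines of measures to this half-line and take images under $y\mapsto\log|y|$. At $\ell_j$, the resulting lines differ by translation by $\log\sigma_j$. This contradicts Lemma~\ref{lem:shift}.
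\end{proof}

To prove Theorem~\ref{th:four}(1), define the line
\[
P_\lambda(\cdot)=\int\Pr(W\in\cdot\mid U=u)\,dH_\lambda(u).
\]
By Lemma~\ref{lem:line} and Assumptions \ref{as:ex} and \ref{as:V}, $Q_z=T_zP_{\lambda_z}$, and the law of $Y^{0,z}$ given $A=1,Z=z$ is $T_zP_{-1}$. The densities in Lemma~\ref{lem:line} are positive. Hence $P_{-1}$ and all the $P_{\lambda_z}$ have the same null sets as the law of $W$, and share its support $S$. In particular, the true maps $T_z$ provide a solution of \eqref{eq:align} with a common support.

Take any such solution, and put $\tilde P_\lambda=R_0+\lambda R_1$ and $g_z=\tilde T_z^{-1}\circ T_z$. Then $\tilde P_{\lambda_z}=g_zP_{\lambda_z}$. If $S$ is a single point, both lines are constant, and $\tilde T_z\tilde P_{-1}=Q_z=T_zP_{-1}$. Otherwise Lemma~\ref{lem:rigid} gives $\tilde P_{-1}=g_zP_{-1}$ for every $z$. Therefore $\tilde T_z(R_0-R_1)=T_zP_{-1}$. Finally, $\psi_z$ is $e_{1z}$ minus the mean of this law. \qed

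\subsection{Proof of Theorem \ref{th:four}(2)}

Let $L$ have the standard logistic density $k$. Since $|k'|\le k$,
\begin{equation}\label{eq:logistic}
e^{-|u|}\le k(y+u)/k(y)\le e^{|u|}\qquad\text{for all }y,u .
\end{equation}
Choose $\ell_1<\ell_2<\ell_3$ so that every $\lambda_z$ is one of these numbers. Let $V_1,V_2,V_3$ be independent of $L$ and uniform on $[\ell_2,\ell_3]$, $[\ell_1,\ell_3]$ and $[\ell_1,\ell_2]$, respectively. Let $f^{(j)}$ be the density of $L+tV_j$. Splitting $[\ell_1,\ell_3]$ at $\ell_2$ gives
\[
f^{(2)}=\frac{\ell_3-\ell_2}{\ell_3-\ell_1}f^{(1)}+\frac{\ell_2-\ell_1}{\ell_3-\ell_1}f^{(3)} .
\]
There is therefore a family $f_\lambda$, affine in $\lambda$, with $f_{\ell_j}=f^{(j)}$ for $j=1,2,3$. Each $f_\lambda$ has integral $1$ and first moment $t(\ell_1+\ell_2+\ell_3-\lambda)/2$. By \eqref{eq:logistic}, for each fixed $\lambda$, $f_\lambda/k\to1$ uniformly on $\R$ as $t\to0$.

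For small $|t|$ we may thus let $U=W$ have density $f_0$ and put $h=f_{-1}/f_0$. Then $Eh(U)=1$ and $0<p_zh<1$. The measure $H_\lambda$ has Lebesgue density $f_0+\lambda(f_0-f_{-1})=f_\lambda$. When $\lambda_z=\ell_j$, set $Y^{0,z}=W-tEV_j$ and $Y^{1,z}=0$.

Then $Q_z$ is the law of $L+t(V_j-EV_j)$, which is the same for $t$ and $-t$. So the two observed distributions coincide. On the other hand, the first moments of $f_{-1}$ and $f_{\lambda_z}$ give $\psi_z=-t(1+\lambda_z)/2$. For $t\ne0$, the two ATTs are nonzero and have opposite signs. \qed

\subsection{Proof of Theorem \ref{th:four}(3)}

Take $v\in\mc V\setminus\mc A$. There are $r<s$ with
\[
\int_r^sv(u)\,du\ne(s-r)\{v(r)+v(s)\}/2 .
\]
Indeed, if equality always held, differentiation in $s$ would give $v(r)=v(s)+(r-s)v'(s)$ for all $r<s$, and $v$ would be affine. After subtracting an affine function, we may assume that $v(r)=v(s)=0$ and $\int_r^sv\neq0$.

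Let $U=W$ be uniform on $[r,s]$, and put
\[
h(u)=1-tv'(u),\qquad T_z(u)=u+t\lambda_zv(u),\qquad Y^{0,z}=T_z(U),\qquad Y^{1,z}=0 .
\]
Then $Eh(U)=1$. For small $|t|$, we have $0<p_zh<1$, and $T_z\in\mc V$ is an increasing bijection of $[r,s]$. The density of $H_{\lambda_z}$ relative to the uniform law is $1+t\lambda_zv'=T_z'$. By a change of variables, $Q_z$ is uniform on $[r,s]$ for every such $t$. So the observed distribution does not depend on $t$.

Integration by parts gives $E\{Uv'(U)\}=-Ev(U)$ and $E\{v(U)v'(U)\}=0$. Consequently
\[
E(Y^{0,z}\mid A=1,Z=z)=E\{T_z(U)h(U)\}=EU+t(1+\lambda_z)Ev(U).
\]
Since $Ev(U)\ne0$, the ATT varies with $t$. \qed

\section{Proofs of the Estimation Results}

\subsection{Proof of Theorem \ref{th:cube}}

Let $\beta_z$ and $\gamma_z$ be the changes in conditional mean and variance in Assumption~\ref{as:mom}. For $j=1,2,3$, define the affine functions
\[
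M_j(\lambda)=\int E\{(Y^{0,0})^j\mid U=u\}\,dH_\lambda(u).
\]
Every $d_z$ in \eqref{eq:bias} equals the slope of $M_1$, which we denote by $d$. The first three moments of $Y-\beta_z$ given $A=0,Z=z$ are
\[
M_1(\lambda_z),\qquad M_2(\lambda_z)+\gamma_z,\qquad M_3(\lambda_z)+3\gamma_zM_1(\lambda_z).
\]
The terms in $\gamma_z$ cancel in the third central moment, leaving
\[
\kappa_z=(M_3-3M_1M_2+2M_1^3)(\lambda_z).
\]
The function in parentheses is a polynomial of degree at most three whose cubic coefficient is $2d^3$. Lagrange interpolation at $\lambda_0,\dots,\lambda_3$ shows that this coefficient is $2\theta$. Hence $d^3=\theta$. \qed

\subsection{Proof of Theorem \ref{th:rate}}

\emph{Part (1).} The quantities $\theta$, $\pi_z$, $p_z$ and $e_{az}$ are smooth functions of the moments $E\{\mathbb I(A=a,Z=z)Y^j\}$, $0\le j\le3$. Over $\mc P$ these moments are bounded, and the denominators involved are fixed and nonzero. The corresponding sample moments have variance at most $(1+B)/N$. So all these quantities are estimated with error $O_P(N^{-1/2})$, uniformly over $\mc P$.

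For real $x,y$ we have $x^2+xy+y^2\ge(x-y)^2/4$, and so $|x-y|^3\le4|x^3-y^3|$. Thus $\hat\theta^{1/3}-\theta^{1/3}=O_P(N^{-1/6})$ uniformly, and \eqref{eq:att} gives the first claim. If $\theta\ne0$, the cube root is differentiable at $\theta$. The central limit theorem and the delta method give the second claim.

\emph{Part (2).} Let $U=W$ have the logistic density $k$. For small $|t|$, put
\[
h=1+tk'/k,\qquad Y^{0,z}=W-t\lambda_z,\qquad Y^{1,z}=0 .
\]
Then $Eh(U)=1$ and $0<p_zh<1$. The measure $H_\lambda$ has Lebesgue density $k-t\lambda k'$ and mean $t\lambda$. Hence $e_{0z}=0$, $d_z=t$ and $\psi=t\rho^{-1}\sum_z\pi_z\lambda_z$. The law $Q_z$ has density $q_s$ with $s=t\lambda_z$, where
\[
q_s(y)=k(y+s)-sk'(y+s).
\]
By \eqref{eq:logistic}, $q_s/k\to1$ uniformly as $s\to0$. So these laws belong to $\mc P$ for small $|t|$.

Since $\partial_sq_s(y)=-sk''(y+s)$,
\[
q_s(y)-q_{-s}(y)=-\int_0^su\{k''(y+u)-k''(y-u)\}\,du .
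\]
The ratio $k'''/k$ is a polynomial in the logistic distribution function, and is therefore bounded. Together with \eqref{eq:logistic}, this gives $|q_s-q_{-s}|\le C|s|^3k$ and $q_{-s}\ge k/4$ for $|s|\le1/2$. The $\chi^2$ divergence between the observed laws at $t$ and $-t$ is thus at most $C't^6$.

Take $t=\varepsilon N^{-1/6}$. The $\chi^2$ divergence between the two laws of the sample is at most $\exp(C'\varepsilon^6)-1$. For small $\varepsilon>0$, their total variation distance is therefore at most $1/2$. We use Le Cam's two-point bound (Tsybakov, 2009, Chapter 2): if two laws of the sample are within total variation distance $1/2$ and their parameters differ by $2r$, then every estimator errs by at least $r$ with probability at least $1/4$ under one of them. The claim follows with $c=\varepsilon\rho^{-1}\sum_z\pi_z\lambda_z$. \qed

\end{document}
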